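# An infinite, entropy-ordered tower of Kerr black holes with synchronised scalar hair

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every scalar mass $\mu>0$, ADM mass $M>0$ and angular momentum $J>0$, Einstein-Klein-Gordon theory has a nodeless black hole with synchronised hair for *each* sufficiently large azimuthal harmonic index $m$. The horizon areas of these solutions increase strictly with $m$ and converge to $16\pi M^2$. The estimates are uniform in $m$, and in an open region of the $(M,J)$ plane the tower starts at $m=1$. We also derive an exact first law in which $m$ varies. It shows that, at any field strength, the entropy grows with $m$ along every regular family of fixed $M$ and $J$.

## 1. Introduction

A rotating black hole (BH) can be in equilibrium with a massive complex scalar field whose phase turns at the angular velocity of the horizon [1]. These BHs with synchronised hair branch off from Kerr at the threshold of superradiance. Their families are labelled by the azimuthal harmonic index $m$ and by the number of nodes of the field.

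Delgado, Herdeiro and Radu [2] constructed numerically the nodeless $m=2$ family and part of the $m=3$ family (see also [3]). They found that consecutive families overlap in the $(M,J)$ plane and that, in the overlaps examined, the higher index has the larger entropy. Their computations leave open how many solutions share given charges, and whether the ordering continues beyond $m=3$.

These questions bear on the fate of the superradiant instability. Hairy BHs are unstable to modes of higher index [4], so one expects a cascade towards $m=\infty$ [5]. It should leave a Schwarzschild BH, with the angular momentum stored in a distant cloud [6]. Grey galaxies [7] are the analogous proposal in anti-de Sitter space.

Two analytic works are closest to ours. Chodosh and Shlapentokh-Rothman [8] proved that weakly hairy solutions bifurcate from Kerr, for large $m$ and suitable $\mu$. They neither prescribe $(M,J)$ nor compare entropies. Herdeiro and Radu [9] proposed an approximate model with a quasi-Kerr horizon, which has no error estimate.

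Here we prove three statements.

1. Every point of the quadrant $M,J>0$ carries infinitely many hairy BHs, one for each $m\ge m_0(M,J,\mu)$ (Theorem 1).
2. Their entropies increase strictly with $m$, towards the Schwarzschild value (Theorem 2).
3. The index $m$ has a thermodynamic conjugate of definite sign, with no weak-field assumption (Theorem 3).

Section 2 sets up the field equations and Section 3 constructs the solutions. Section 4 compares their entropies. Section 5 treats the Kerr bound and the limit $m\to\infty$, and Section 6 closes with the limitations of the results.

## 2. The Model

In geometric units with $\hbar=1$, the field equations are
$$
R_{\alpha\beta}=8\pi\left(2\partial_{(\alpha}\Psi^*\partial_{\beta)}\Psi+\mu^2|\Psi|^2g_{\alpha\beta}\right),\qquad \Box\Psi=\mu^2\Psi. \tag{1}
$$
We use the ansatz of [1,2] with a new radial coordinate $x$. Set
$$r=r_H\cosh^2(x/2),\qquad N=1-r_H/r=\tanh^2(x/2),\qquad s=\sin\theta .$$
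The ansatz is then
$$
ds^2=-a^2dt^2+e^{2\lambda}(dx^2+d\theta^2)+b^2(d\varphi-Wdt)^2,\qquad \Psi=\phi\,e^{i(m\varphi-\omega t)}, \tag{2}
$$
with $a=\sqrt N e^{F_0}$, $e^\lambda=re^{F_1}$, $b=rse^{F_2}$ and $\phi$ real. The horizon is $x=0$, where $W=\Omega_H$. Synchronisation means $\omega=m\Omega_H$.

Let $\nabla$ and $\Delta$ be the flat operators on $D=\{x>0,\ 0<\theta<\pi\}$. Integrals with no indicated measure are over $D$, with measure $dx\,d\theta$. Define
$$
\sigma=ab,\qquad \varpi=\frac{b^3}{a},\qquad X=\frac{b^2}{a^2}|\nabla W|^2,
$$
$$
P_t=\frac{e^{2\lambda}m^2(\Omega_H-W)^2}{a^2},\qquad P_\varphi=\frac{e^{2\lambda}m^2}{b^2},\qquad P_\mu=e^{2\lambda}\mu^2,\qquad U=P_\varphi+P_\mu-P_t .
$$
The $(t,\varphi)$ block of (1), the trace of its $(x,\theta)$ block and the scalar equation are equivalent to
$$
\begin{aligned}
\Delta\sigma&=-16\pi\sigma U\phi^2, &&\text{(3a)}\\
\sigma^{-1}\nabla\cdot(\sigma\nabla\ln a)&=\tfrac12X+8\pi(2P_t-P_\mu)\phi^2, &&\text{(3b)}\\
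\nabla\cdot(\varpi\nabla W)&=-32\pi\varpi P_\varphi(\Omega_H-W)\phi^2, &&\text{(3c)}\\
\Delta\lambda-\nabla\ln a\cdot\nabla\ln b&=\tfrac14X+8\pi\left[(P_\varphi-P_t)\phi^2-|\nabla\phi|^2\right], &&\text{(3d)}\\
\sigma^{-1}\nabla\cdot(\sigma\nabla\phi)&=U\phi . &&\text{(3e)}
\end{aligned}
$$
These are the Euler-Lagrange equations of
$$
\mathcal L=\tfrac14(\nabla\sigma\cdot\nabla\lambda+\nabla a\cdot\nabla b)+\tfrac1{16}\varpi|\nabla W|^2-2\pi\sigma\left(|\nabla\phi|^2+U\phi^2\right). \tag{4}
$$
The only remaining equation is the trace-free part of the $(x,\theta)$ block. With $\partial=\frac12(\partial_x-i\partial_\theta)$, it is the constraint
$$
\mathcal C\equiv2\,\partial\sigma\,\partial\lambda-b\,\partial^2a-a\,\partial^2b+\tfrac12\varpi(\partial W)^2-16\pi\sigma(\partial\phi)^2=0. \tag{5}
$$

### 2.1 Physical quantities

The surface gravity, area and angular momentum of the horizon are
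$$
\kappa=a_xe^{-\lambda},\qquad A_H=2\pi\int_0^\pi be^\lambda d\theta,\qquad J_H=-\frac18\int_0^\pi\varpi W_x\,d\theta,
$$
all evaluated at $x=0$. We write $T_H=\kappa/2\pi$, $S=A_H/4$ and $M_{\rm irr}=\sqrt{A_H/16\pi}$.

The Noether charge and the Komar mass of the field are
$$
Q=4\pi\int\sigma e^{2\lambda}\frac{\omega-mW}{a^2}\phi^2,\qquad M^\Psi=2\omega Q-4\pi\int\sigma P_\mu\phi^2 .
$$
Integrating (3c), and then (3b) combined with $W$ times (3c), gives the standard relations
$$
J=J_H+mQ,\qquad M=\frac{\kappa A_H}{4\pi}+2\Omega_HJ_H+M^\Psi . \tag{6}
$$

## 3. Domain of Existence

**Theorem 1.** *For each $\Lambda\ge1$ there is $c\in(0,1)$ with the following property. Let $\mu,M,J>0$ and the integer $m\ge1$ satisfy*
$$
\max\left\{\mu M,\frac{\mu J}{M}\right\}\le\min\{\Lambda,\,cm\},\qquad J\ge\left(4+\frac1\Lambda\right)\frac{\mu M^3}{m}. \tag{7}
$$
*Then (1) has a smooth, asymptotically flat solution of the form (2), with index $m$, ADM mass $M$ and angular momentum $J$. It has a regular axis, a regular non-degenerate horizon, and $\phi>0$ off the axis.*

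If (7) holds for one $m$, it holds for all larger $m$. Two cases are worth singling out.

* For arbitrary $(\mu,M,J)$, take $\Lambda=\max\{1,\mu M,\mu J/M\}$. Then every $m\ge\max\{\Lambda/c,\ 5\mu M^3/J\}$ is allowed.
* For $\Lambda=1$, every $m\geq1$ is allowed when $\mu M\le c$ and $5\mu M^3\le J\le cM/\mu$.

As in [8], we obtain the scalar field as a ground state within a fixed point scheme. The main task is to control, uniformly in $m$, a cloud that becomes a thin ring as $m$ grows.

### 3.1 Formulation

Fix $\Lambda$. In Sections 3.1–3.3, the constants implied by $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $\Lambda$.

The ratio $\tau=r_H/2M$ is one of the unknowns. It ranges over $I=\{\tau\ge\frac12,\ \tau^3\le1+\frac1{8\Lambda}\}$. For each $\tau$ we use units with $r_H=1$. Thus $M=1/2\tau$, while $\mu$ and $J$ follow from the prescribed values of $\mu M$ and $J/M^2$. Define
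$$
R=\Big(\frac{m}{2\mu M}\Big)^2,\qquad\varepsilon=\frac{\mu J}{mM},\qquad y=\frac rR,\qquad\text{so that}\qquad\mu^2r^2=\tau^2m^2Ry^2 .
$$
The cloud will lie at $y\sim1$ and have mass of order $\varepsilon$. By (7),
$$
R\ge\frac1{4c^2},\qquad m\lesssim R^{1/2},\qquad\frac1R\le\varepsilon\le\min\Big\{c,\frac\Lambda m\Big\}. \tag{8}
$$
The size of the metric perturbation will be measured by
$$
\xi=\varepsilon m^{9/4}R^{-3/4}+R^{-1},\qquad\eta=\varepsilon m^{2/3}+R^{-1/8}.
$$
These satisfy
$$
\xi\lesssim R^{-1/8}\le\eta\lesssim c^{1/4},\qquad\xi\le\eta\,m^{9/4}R^{-3/4}. \tag{9}
$$

The unknown functions $u=(h,F,k,Z)$ are defined by
$$
F_0=F,\quad F_2=h-F,\quad F_1=F_2+Z,\quad W=\Omega_H(1-V),\quad V=V_0e^k,\quad V_0=1-r^{-3}.
$$
Introduce $G=3h-4F$ and the operators
$$
L_j=\Delta+j(\coth x\,\partial_x+\cot\theta\,\partial_\theta),\qquad\tilde L_3=L_3+2\left[\ln(1+r^{-1}+r^{-2})\right]_x\partial_x .
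$$
Equations (3a)–(3d) become
$$
\begin{aligned}
L_2h&=-|\nabla h|^2+\Sigma_h,\\
L_1F+\frac{h_x}{\sinh x}&=-\nabla h\cdot\nabla F+\tfrac12X+\Sigma_F,\\
\tilde L_3k+\frac{6\,G_x}{(r^2+r+1)\sinh x}&=-\nabla k\cdot\nabla(k+G)+\Sigma_k,\\
\Delta(Z+h-F)-\frac{(h-F)_x}{\sinh x}-\tanh\tfrac x2\,F_x-\cot\theta\,F_\theta&=\nabla F\cdot\nabla(h-F)+\tfrac14X+\Sigma_Z .
\end{aligned}\tag{10}
$$
The matter sources are
$$
\Sigma_h=-16\pi U\phi^2,\qquad\Sigma_F=8\pi(2P_t-P_\mu)\phi^2,
$$
$$
\Sigma_k=32\pi P_\varphi\phi^2,\qquad\Sigma_Z=8\pi\left[(P_\varphi-P_t)\phi^2-|\nabla\phi|^2\right].
$$

All functions are taken to be even in $x$ on the strip $\mathbb R\times[0,\pi]$. On the axis we impose $h_\theta=F_\theta=k_\theta=0$ and $Z=0$. We use the weighted Hölder norms
$$
\|f\|_{n,p}=\sup_{x_0}\,r(x_0)^p\,\|f\|_{C^{n,1/12}([x_0-1,x_0+1]\times[0,\pi])},
$$
$$
\|u\|=\|h\|_{2,5/4}+\|F\|_{2,1/4}+\|k\|_{2,5/4}+\|Z\|_{2,1/4}.
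$$
Since $V_0'=3\sqrt N r^{-3}$ and $V_0=N(1+r^{-1}+r^{-2})$, for $\|u\|\le1$ we have
$$
\|X-9\Omega_H^2s^2r^{-4}\|_{0,1/4}\lesssim\Omega_H^2\|u\| . \tag{11}
$$

**Lemma 1.** *Let $\mathsf L$ be $L_1$, $L_2$ or $\tilde L_3$, with subscript $j$, and let $0<p<j$. Then $\mathsf Lf=\Sigma$ has a unique decaying solution, and $\|f\|_{2,p}\le C_p\|\Sigma\|_{0,p}$. The same holds for $\Delta$ with Dirichlet conditions on the axis, for $0<p<1$. Moreover,*
$$|\Sigma|\le r^{-1/4}\ \Rightarrow\ |L_1^{-1}\Sigma|\lesssim r^{-1/4},\qquad|\Sigma|\le r^{-5/4}\ \Rightarrow\ |L_1^{-1}\Sigma|\lesssim r^{-1}.$$

*Proof.* The operator $L_j$ is the Laplacian of $\mathbb H^{j+1}\times S^{j+1}$, acting on functions of the two geodesic radii $x$ and $\theta$. The operator $\tilde L_3$ adds a smooth bounded drift. The axis and the horizon are interior to these homogeneous spaces, so interior Schauder estimates [10] hold uniformly.

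The radial part of $\mathsf L$ is $v^{-1}\partial_xv\,\partial_x$ with $v\simeq\sinh^jx$. The positive function
$$\int_x^\infty\frac{dx'}{v(x')}\int_0^{x'}v\,r^{-p}\,dx''$$
is mapped by $\mathsf L$ to $-r^{-p}$. It is comparable to $r^{-\min(p,j)}$ when $p\ne j$, and so serves as a barrier. For $\Delta$, a barrier is $r^{-p}\cos[p'(\theta-\pi/2)]$ with $p<p'<1$. Exhaustion, the maximum principle and the Schauder estimates give all the claims. ∎

For even $f$, the quotients $f_x/\sinh x$ and $\cot\theta\,f_\theta$ are controlled by second derivatives. The left-hand side of (10) is triangular in the order $h,F,k,Z$. It therefore has a bounded inverse from sources with weights $(\frac54,\frac14,\frac54,\frac14)$ to the norm $\|u\|$.

We seek $u$ in the set
$$
\mathcal K=\left\{\|u\|\le K\xi,\quad|F|\le K\eta R^{-1}\big(y^{-1}+y^{-1/4}\big)\right\}.
$$
The constant $K$ will be chosen large. Then $c$ will be chosen so small that $K^2\eta$ is as small as required. With this order of choices, the implied constants below do not depend on $K$.

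### 3.2 The scalar field

For given $u$ and $\Omega_H=\omega/m$, the horizon angular momentum is
$$
J_H=\frac{3\Omega_H}{8}\int_0^\pi s^3e^{G+k}\big|_{x=0}\,d\theta=\frac{\Omega_H}2\left[1+O(K\xi)\right]. \tag{12}
$$
Below, $\gamma>0$ is a constant that may decrease from line to line.

**Lemma 2.** *Let $(u,\tau)\in\mathcal K\times I$. There is exactly one $\omega>0$ for which (3e) has a positive solution of finite energy, and*
$$\omega^2=\mu^2(1-E/R),\qquad E\simeq1 .$$
*The solution can be normalised by $mQ=J-J_H$. It then depends continuously on $(u,\tau)$, with $u$ in the $C^2_{\rm loc}$ topology, and it satisfies*
$$
\mu Q\simeq\varepsilon,\qquad M^\Psi=\mu Q+O(\varepsilon/R), \tag{13}
$$
$$
\int\sigma|\Sigma_F|\lesssim\varepsilon,\qquad|\Sigma_F|\lesssim\varepsilon m^2R^{-1}y^2e^{-\gamma y}, \tag{14}
$$
$$
\|\Sigma_h\|_{0,5/4}+\|\Sigma_F\|_{0,1/4}+\|\Sigma_k\|_{0,5/4}+\|\Sigma_Z\|_{0,1/4}+R\|\Sigma_h\|_{0,1/4}\lesssim\xi . \tag{15}
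$$

*Proof.* **(i) The potential.** Put $\Pi=V^2/a^2=(V_0^2/N)e^{2k-2F}$, so that $P_t=\omega^2e^{2\lambda}\Pi$. Then
$$
U=m^2\Big(\frac{e^{2Z}}{s^2}+\hat U\Big),\qquad\hat U=\tau^2e^{2F_1}y^2\left[E\Pi-R(\Pi-1)\right].
$$
Now $V_0^2/N=1+r^{-1}+O(r^{-2})$, and $V_0^2/N\ge1$ for $r\ge2$. The definition of $\mathcal K$ gives
$$
\hat U=\tau^2e^{2F_1}\left[E\Pi y^2-y+O(y/r)+O\big(K\eta(y+y^{7/4})\big)\right]. \tag{16}
$$

**(ii) The ground state.** Define
$$
\omega^2=\inf_\chi\frac{\mathcal A[\chi]}{\mathcal B[\chi]},\qquad\mathcal A=\int\sigma\left[|\nabla\chi|^2+(P_\varphi+P_\mu)\chi^2\right],\qquad\mathcal B=\int\sigma e^{2\lambda}\Pi\chi^2 .
$$
The measure $\sigma\,dx\,d\theta$ is comparable to the volume of $\mathbb H^2\times S^2$. There the axis and the horizon have codimension two, so $C_c^\infty(D)$ is dense in the energy space.

Take $\chi=s\,\chi_0(y/y_0)$, where $\chi_0$ is a fixed bump supported in $[1,2]$. The gradient and $P_\varphi$ terms are at most $Cm^2\int\sigma\chi^2$, with $C$ independent of $y_0\geq1$. For $E=1/(16y_0)$ and $K\eta$ small, (16) gives $\hat U\le-y_0/10$ on the support of $\chi$. Fixing $y_0$ large, we get $\int\sigma(|\nabla\chi|^2+U\chi^2)<0$ for every $m\ge1$. The infimum therefore has $E>1/(16y_0)$.

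Since $\Pi\to1$ at infinity, $\mu^2\mathcal B$ is the sum of a form bounded by $\mathcal A$ and a form that is compact relative to $\mathcal A$. As $\omega<\mu$, the infimum is attained. Replacing $\chi$ by $|\chi|$ and using the strong maximum principle shows that the minimiser $\phi$ is positive and simple. Other eigenfunctions are $\mathcal B$-orthogonal to it, so they change sign.

The minimiser obeys
$$
\int\sigma\left(|\nabla\phi|^2+U\phi^2\right)=0 . \tag{17}
$$
If $E$ exceeded a large constant, (16) would give $\hat U\ge-\frac12$ and hence $U>0$, contradicting (17). So $E\simeq1$, and for some constant $c_1>0$,
$$
c_1y^2-Cy\le\hat U\le C(y+y^2). \tag{18}
$$

**(iii) Normalisation.** By (7), (12) and the definition of $I$, we have $J-J_H\simeq J$. The normalisation is thus possible, and $\mu Q\simeq\varepsilon$. Next,
$$
V/a^2=(1+r^{-1}+r^{-2})e^{k-2F}\simeq1,\qquad V/a^2-1=O\big(R^{-1}(y^{-1}+y^{-1/4})\big). \tag{19}
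$$
Hence $\mu Q\simeq m^2R\int\sigma y^2\phi^2$. By (18), $U\ge m^2(\frac12-Cy^2)$, so (17) yields
$$
\int\sigma(1+y^2)\phi^2\lesssim\frac{\varepsilon}{m^2R}. \tag{20}
$$
Equations (19) and (20) prove (13) and the first bound in (14).

**(iv) Pointwise bound.** Let $\ell=\min(m,2)$ and
$$w=\big(s^\ell-\tfrac12s^{\ell+1/2}\big)e^{-\gamma y}.$$
The operator on the left of (3e) is $\mathcal D=L_1+\nabla h\cdot\nabla$. Using $L_1s^n=n^2s^{n-2}-n(n+1)s^n$, we find
$$
\frac{\mathcal Dw}{w}\le\frac{\ell^2}{s^2}-\frac58s^{-3/2}+\gamma^2y^2+CK\xi(1+y).
$$
We also have $|Z|\lesssim K\xi s$ and $(m^2-\ell^2)s^{-2}+\frac58s^{-3/2}\ge\frac18m^2s^{-3/2}$. For $\gamma^2\le c_1/2$, it follows that
$$
U-\frac{\mathcal Dw}w\ge m^2\left[\tfrac1{16}s^{-3/2}+\tfrac12c_1y^2-Cy\right].
$$
The right-hand side is positive outside a set $B=\{y_1\le y\le y_2,\ s\ge s_1\}$, where $y_1,y_2,s_1>0$ depend only on $\Lambda$.

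Near $B$ we have $|U|\lesssim m^2$ and $\sigma\simeq R$. The local maximum estimate [10] on discs of radius $\simeq1/m$, together with (20), gives
$$\sup_B\phi^2\lesssim m^2R^{-1}\int\sigma\phi^2\lesssim\varepsilon R^{-2}.$$
Outside $B$, the function $w$ is a positive strict supersolution. The weak comparison principle then gives, everywhere,
$$
\phi\lesssim\sqrt\varepsilon\,R^{-1}s^\ell e^{-\gamma y}. \tag{21}
$$
This proves the second bound in (14).

**(v) Hölder bounds.** Write $\mathcal N=\sqrt\varepsilon R^{-1}e^{-\gamma y}$. On $\mathbb H^2\times S^2$, the function $\psi=\phi e^{i\varphi}$ solves
$$(\Delta_{\mathbb H^2\times S^2}+\nabla h\cdot\nabla)\psi=(U-s^{-2})\psi .$$
By (21), the right-hand side is $O(m^2\mathcal N)$. For $m=1$ this uses $Z=O(s)$. Interior estimates on balls of radius $1/m$ give $|\nabla\psi|\lesssim m\mathcal N$ and the local Hölder seminorm bound $[\nabla\psi]_{1/2}\lesssim m^{3/2}\mathcal N$.

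The components of $\nabla\psi$ along a meridian are $\nabla\phi$ and $i\phi/s$. Thus $\phi$, $\phi/s$ and $\nabla\phi/m$ are each $O(\mathcal N)$, with $C^{1/2}$ seminorms $O(m^{3/2}\mathcal N)$. By interpolation, their $C^{1/12}$ norms are $O(m^{1/4}\mathcal N)$.

By (9), $|\nabla\hat U|\lesssim m^{9/4}(y+y^2)$. Interpolating with (18) gives $[\hat U]_{1/12}\lesssim m^{1/4}(y+y^2)$. The product rule now bounds the local $C^{1/12}$ norms of the sources:
$$
\Sigma_h,\Sigma_k=O\big(\varepsilon m^{9/4}R^{-2}e^{-\gamma y}\big),\qquad\Sigma_F,\Sigma_Z=O\big(\varepsilon m^{9/4}R^{-1}e^{-\gamma y}\big).
$$
Multiplying by $r^p=R^py^p$ proves (15).

**(vi) Continuity.** Along a convergent sequence in $\mathcal K\times I$, these bounds give convergent subsequences of $(\omega,\phi)$. By (21), every limit is a positive solution of finite energy with the correct normalisation. Such a solution is unique. ∎

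### 3.3 The fixed point

Given $(u,\tau)\in\mathcal K\times I$, take $\omega$ and $\phi$ from Lemma 2 and evaluate the right-hand side of (10). Let $u'=(h',F',k',Z')$ solve the resulting linear system. Guided by (6), define
$$
M'=\frac14\int_0^\pi s\,e^h\big|_{x=0}\,d\theta+2\Omega_HJ_H+M^\Psi,\qquad\tau'=\frac1{2M'} . \tag{22}
$$
By (12) and (13), $\tau'=1+O(K\xi+\varepsilon)$, so $\tau'\in I$. By (11), (15) and Lemma 1,
$$
\|u'\|\lesssim(K\xi)^2+R^{-1}+\xi\lesssim\xi .
$$

It remains to bound $F'$ pointwise. We first claim that
$$
|L_1^{-1}\Sigma_F|\lesssim\frac{\varepsilon m^{2/3}}{R+r}. \tag{23}
$$
Split $\Sigma_F$ with a cutoff at $x\sim1$. The inner part is $O(\varepsilon m^2R^{-3})$ and compactly supported. By Lemma 1 and (8), it satisfies (23).

For the outer part, use the Weyl coordinates $\rho=\frac12\sinh x\sin\theta$ and $z=\frac12\cosh x\cos\theta$. In these,
$$L_1=\tfrac14(\sinh^2x+s^2)\Delta_{\mathbb R^3}.$$
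By (14), the solution is the Newtonian potential of a density that is $O(\varepsilon m^2R^{-3}e^{-\gamma y})$ and has $L^1$ norm $O(\varepsilon)$. Take a ball of radius $d=\frac14(R+r)m^{-2/3}$ around the field point. The ball contributes $O(\varepsilon m^2R^{-3}e^{-\gamma y}d^2)$, and its complement contributes $O(\varepsilon/d)$. Both obey (23).

The other terms in $L_1F'$ are $h'_x/\sinh x$ and $\nabla h\cdot\nabla F$, which are $O(\xi r^{-5/4})$, and $X/2=O(R^{-1}r^{-1/4})$. Lemma 1 then gives
$$
|F'|\lesssim\frac{\xi+\varepsilon m^{2/3}}r+\frac1{R\,r^{1/4}}\lesssim\eta R^{-1}\big(y^{-1}+y^{-1/4}\big).
$$

For $K$ large, the map $(u,\tau)\mapsto(u',\tau')$ therefore preserves $\mathcal K\times I$. This set is convex, and compact in $C^2_{\rm loc}\times\mathbb R$. The map is continuous, by Lemma 2 and the uniqueness in Lemma 1. The Schauder-Tychonoff theorem provides a fixed point. It solves (3) and has $M'=M$ and $J_H+mQ=J$.

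### 3.4 The constraint and regularity

The solution is smooth in $D$ by elliptic regularity. To recover (5) we use the observation, exploited numerically by Wiseman [11], that the constraints obey Cauchy-Riemann equations.

By (3), the difference $\mathcal E_{\alpha\beta}$ between the two sides of the Einstein equation has only a trace-free $(x,\theta)$ block. The Bianchi identity and (3e) give $\partial_i(\sigma\mathcal E_{ij})=0$. This says that $\mathcal C$ is holomorphic in $\zeta=x+i\theta$.

Extend $a$ as an odd function of $x$. Then $\mathcal C$ is continuous on $\mathbb R\times[0,\pi]$, and hence holomorphic across $x=0$. Evaluating (5) on the axis and on the horizon gives
$$
\mathcal C|_{\theta=0,\pi}=-\tfrac12ab_\theta(Z_\theta+iZ_x),\qquad\mathcal C|_{x=0}=\tfrac i2\,ba_x\,\partial_\theta\ln\kappa . \tag{24}
$$
Since $Z=0$ on the axis, $\mathcal C$ is real there. By Schwarz reflection, it extends to an entire function of period $2\pi i$.

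The expression (5) vanishes for Schwarzschild, so the decay of $u$ gives $\mathcal C=O(r^{3/4})=O(e^{3|x|/4})$. All its non-constant Fourier modes $e^{n\zeta}$ must then vanish. By (24), $\mathcal C(0)=0$. Hence $\mathcal C\equiv0$, and all of (1) holds. Equation (24) also shows that $Z_\theta=0$ on the axis and that $\kappa$ is a positive constant.

**Smoothness.** The even reflection of $Z$ across the axis is now $C^{2,1/12}$, and $Z/s^2$ is $C^{0,1/12}$. The barrier of step (iv), used near the axis with $\ell=m$, shows that $f=\phi/s^m$ is bounded. The function $f$ solves an elliptic equation on $\mathbb H^2\times S^{2m+2}$, with drift $\nabla h$ and potential
$$U-m^2s^{-2}+m(m+1)-m\cot\theta\,h_\theta .$$

If $u\in C^{n+2,1/12}$, this potential is $C^{n,1/12}$, so $f\in C^{n+2,1/12}$. The right-hand side of (10) is then $C^{n+1,1/12}$, so $u\in C^{n+3,1/12}$. By induction, $u$ and $f$ are smooth and even across the axis and the horizon. They are thus smooth functions of $x^2$ and of the squared distance to the axis [12].

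Since $Z=O(s^2)$, there is no conical singularity. Since $\kappa$ is constant and $W-\Omega_H=O(x^2)$, both $g$ and $\Psi$ extend smoothly across the horizon in the coordinates $xe^{\pm\kappa t}$ and $\varphi-\Omega_Ht$.

**Asymptotics.** The matter sources decay exponentially in $r$. Repeated use of Lemma 1 gives $h=O(r^{-7/4})$ and $k=O(r^{-11/4})$. Then $L_1F=O(r^{-7/4})$, and expanding the Newtonian potential gives
$$F=-(M_0-\tfrac12)/r+O(r^{-3/2})$$
for some constant $M_0$. The constraint can be written as
$$
2\,\partial\sigma\,\partial(\lambda+\ln a)=\partial^2\sigma+2\sigma(\partial\ln a)^2-\tfrac12\varpi(\partial W)^2+16\pi\sigma(\partial\phi)^2,
$$
where $\lambda+\ln a=\ln(\frac12\sinh x)+h+Z$. Subtracting the Schwarzschild identity and using $|\partial\sigma|\simeq r$ gives $Z=O(r^{-7/4})$. Weighted Schauder estimates extend these rates to derivatives.

The metric therefore agrees, up to $O(r^{-3/2})$, with a Schwarzschild metric of mass $M_0$ and areal radius $r+M_0-\frac12$. The first term in (22) equals $\kappa A_H/4\pi$, so (6) gives $M_0=M'=M$. Likewise, the total angular momentum is $J$. This proves Theorem 1. ∎

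## 4. Phase space

### 4.1 Entropy comparison

**Theorem 2.** *There is $C=C(\Lambda)$ such that every solution constructed in Section 3 satisfies*
$$
\left|M_{\rm irr}-\Big(M-\frac{\mu J}m+\frac{2\mu^2M^3}{m^2}\Big)\right|\le C\Big(\frac{\mu M}m\Big)^{1/4}\frac{\mu J}{m^2}. \tag{25}
$$
*For $c(\Lambda)$ small enough, if (7) holds for $m$, then the solutions with these $M$ and $J$ have*
$$
S_m<S_{m+1}<S_{m+2}<\cdots\longrightarrow4\pi M^2 .
$$

The three terms in parentheses are those predicted by the model of [9], expanded for small $\Omega_H\approx\mu/m$. The new content is the error bound, which is smaller than the gap between consecutive indices.

*Proof.* The constant $K$ is now fixed in terms of $\Lambda$. Put $\mathfrak e=(\xi+\varepsilon m^{2/3})/R$.

The first equation in (10), with (15), gives $\|h\|_{2,1/4}\lesssim\xi/R+\xi\|h\|_{2,1/4}$. Hence
$$\|h\|_{2,1/4}\lesssim\xi/R .$$
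Since $\kappa$ is constant, $A_H=(\pi/\kappa)\int_0^\pi se^h\,d\theta$. At a pole of the horizon $Z=0$, so $\kappa=\frac12e^{2F-h}$ there. The area is thus determined by a single value of $F$:
$$
M_{\rm irr}=\tfrac12e^{-F({\rm pole})}+O(\mathfrak e). \tag{26}
$$

By (10) and (11),
$$
L_1F=\tfrac92\Omega_H^2s^2r^{-4}+\Sigma_F+O(\xi R^{-1}r^{-1/4}).
$$
On radial functions, $L_1=\partial_r\,r(r-1)\,\partial_r$. One checks directly that
$$
L_1\Big(\frac1r+\frac1{2r^2}+\frac{s^2}{2r^3}\Big)=-\frac{9s^2}{2r^4}.
$$
With (23) and Lemma 1, this gives $F({\rm pole})=-\frac32\Omega_H^2+O(\mathfrak e)$.

Now use (26), (22), (12), (13) and $\Omega_H=(\mu/m)[1+O(1/R)]$. Up to errors $O(\mathfrak e)$,
$$
M_{\rm irr}=\tfrac12+\tfrac34\Omega_H^2,\qquad M=\tfrac12+\Omega_H^2+\mu Q,\qquad\frac{\mu J}m=\tfrac12\Omega_H^2+\mu Q .
$$
Therefore $M_{\rm irr}=M-\mu J/m+\frac14\Omega_H^2+O(\mathfrak e)$. As $M=\frac12+O(\varepsilon)$, we may replace $\frac14\Omega_H^2$ by $2\mu^2M^3/m^2$ within the same error.

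By (8),
$$
\frac{m\,\mathfrak e}{\varepsilon}=\frac{m^{13/4}}{R^{7/4}}+\frac m{\varepsilon R^2}+\frac{m^{5/3}}R\lesssim R^{-1/8}.
$$
Since $\varepsilon/m\simeq\mu J/m^2$, this proves (25).

When $m$ increases by one, the expression in parentheses in (25) increases by
$$
\frac\mu{m(m+1)}\left[J-2\mu M^3\Big(\frac1m+\frac1{m+1}\Big)\right]\ge\frac{\mu J}{2(4\Lambda+1)m^2},
$$
where we used (7). The two error terms add up to at most $2Cc^{1/4}\mu J/m^2$, which is smaller for small $c$. The limit of $S_m$ also follows from (25). ∎

In particular, at fixed $\mu$, $M$ and $J$,
$$
S_{m+1}-S_m=\frac{8\pi\mu MJ}{m^2}\left[1+O(m^{-1/4})\right].
$$

### 4.2 A first law for the harmonic index

The ordering also has a non-perturbative counterpart. Equations (3) make sense for real $m\ge1$, although only integers give a single-valued $\Psi$. Call a one-parameter family of solutions, at fixed $\mu$, *regular* if it has the following properties.

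* The $F_i$ and $W$ are $C^2$ and even across the axis and the horizon, and $F_1=F_2$ on the axis.
* On the horizon, $\kappa$ is a positive constant and $W=\Omega_H=\omega/m$.
* The functions $\phi$ and $\nabla\phi$ are bounded and decay exponentially in $r$.
* At infinity, $-F_0$, $F_1$ and $F_2$ equal $(M-r_H/2)/r+o(1/r)$, and $W=2J/r^3+o(r^{-3})$.
* The fields are continuously differentiable in the parameter. The conditions above can be differentiated with respect to it, and the expansions also with respect to $x$.

No assumption is made on the strength of the field or on its nodes.

**Theorem 3.** *Along any regular family,*
$$
T_H\,\delta S=\delta M-\Omega_H\,\delta J+\Theta\,\frac{\delta m}m,\qquad\Theta=4\pi\int\sigma\left(|\nabla\phi|^2+\mu^2e^{2\lambda}\phi^2\right). \tag{27}
$$
*At fixed $M$ and $J$, therefore, $dS/dm=\Theta/(mT_H)>0$ whenever $\phi\not\equiv0$.*

For $\delta m=0$, this is the usual first law [1,13].

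*Proof.* Let $\delta$ act at fixed $(x,\theta)$. Regard $m$ and $\Omega_H$ as independent parameters in (4). For each field $f\in\{a,b,\lambda,W,\phi\}$, let $p_f=\partial\mathcal L/\partial(\nabla f)$.

The Lagrangian is homogeneous of degree one in $(a,W,\Omega_H)$. On solutions, we therefore have
$$
\mathcal L=\nabla\cdot(ap_a+Wp_W)+\Omega_H\partial_{\Omega_H}\mathcal L,
$$
$$
\delta\mathcal L=\nabla\cdot\sum_fp_f\,\delta f+\partial_{\Omega_H}\mathcal L\,\delta\Omega_H+\partial_m\mathcal L\,\delta m .
$$
Varying the first identity and subtracting the second gives
$$
\nabla\cdot Y+\Omega_H\,\delta(\partial_{\Omega_H}\mathcal L)=\partial_m\mathcal L\,\delta m, \tag{28}
$$
where
$$
Y=\tfrac14\left(\sigma\nabla\delta\lambda-\delta\lambda\nabla\sigma+a\nabla\delta b-\delta b\nabla a\right)+\tfrac18W\delta(\varpi\nabla W)+4\pi\sigma\,\delta\phi\,\nabla\phi .
$$

We integrate (28) over $D$. There are three boundary contributions.

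*Axis.* Here $Y_\theta=\frac14ab_\theta\,\delta(F_2-F_1)=0$.

*Horizon.* Here $Y_x=-\frac14\kappa\,\delta(be^\lambda)+\frac18\Omega_H\,\delta(\varpi W_x)$. This integrates to $-T_H\delta S-\Omega_H\delta J_H$.

*Infinity.* The terms in $W$ and $\phi$ vanish. The remainder is
$$
4Y_x=\sigma\,\partial_x\delta(F_1+F_2)+\sigma_x\,\delta(F_2-F_1)-2ba_x\,\delta\ln b .
$$
Its limit is $-2s\,r_H\,\delta(M/r_H)-2sM\,\delta r_H/r_H=-2s\,\delta M$. So $Y_x$ integrates to $-\delta M$.

For the bulk terms, $\int\partial_{\Omega_H}\mathcal L=mQ$. Multiplying (3e) by $\sigma\phi$ and integrating gives (17), and hence
$$
\int\partial_m\mathcal L=-\frac{4\pi}m\int\sigma(P_\varphi-P_t)\phi^2=\frac\Theta m .
$$
Collecting terms and using $J=J_H+mQ$ gives (27). ∎

Suppose that two hairy BHs of indices $m<m'$ are joined by a regular family of hairy solutions, with fixed $(M,J)$ and non-decreasing index. Then the BH of index $m'$ has the larger entropy.

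As a check, in the weak-field regime $\Theta\approx\mu Q$ and $T_H\delta S\approx\delta M_{\rm irr}$. Equation (27) then gives $dM_{\rm irr}/dm\approx\mu(J-4\mu M^3/m)/m^2$. This is the derivative of the expansion in (25).

## 5. Other physical properties

### 5.1 Kerr bound violation

Theorem 1 places no restriction on $J/M^2$. At any fixed $M$ and $\mu$, nodeless hairy BHs therefore exceed the Kerr bound by an arbitrarily large factor. Their horizons nevertheless rotate slowly. By (12), as $m\to\infty$,
$$
J_H=\frac{4\mu M^3}m\,[1+o(1)],\qquad q\equiv\frac{mQ}J\to1,\qquad\frac{M^\Psi}M=\frac{\mu J}{mM}\,[1+o(1)] .
$$
In the same limit $\|u\|\to0$, $\Omega_H\to0$ and $\tau\to1$. The geometry thus converges on compact sets to Schwarzschild with the full mass $M$, while the angular momentum recedes to radii of order $m^2/(\mu^2M)$. This is a sequence of exact solutions converging to the end state envisaged in [6].

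### 5.2 Absence of a state of maximal entropy

We use the Riemannian Penrose inequality [14]. It concerns an asymptotically flat three-manifold with non-negative scalar curvature, a connected minimal boundary and no other compact minimal surface. It states that $A_H\le16\pi M^2$, with equality only for a Schwarzschild slice.

The constant-$t$ slices of (2) are maximal. Their scalar curvature is therefore non-negative, and it does not vanish identically when $J\ne0$.

For our solutions,
$$\partial_x\ln(be^\lambda)=[2+O(\xi)]\tanh(x/2)>0\qquad(x>0).$$
The spheres of constant $x$ are thus strictly mean convex, and the horizon is the only compact minimal surface.

Among all BHs of the form (2) with this last property and given $M,J>0$, the entropy is strictly below $4\pi M^2$. Theorem 2 shows that this value is the supremum. No member of the class maximises the entropy.

## 6. Discussion

The non-uniqueness and the entropy ordering found numerically for $m\le3$ in [2] are the beginning of an infinite pattern. The domains of existence cover the whole $(M,J)$ quadrant infinitely many times. Over each point lies a sequence of nodeless hairy BHs, whose entropies rise strictly to the bound set by the Penrose inequality. Each step of a conservative cascade along this sequence is allowed by the area theorem.

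The results have the following limits.

* The constant $c$ has not been evaluated, so Theorem 1 need not cover the particular parameter values plotted in [2].
* We do not prove uniqueness at fixed $(M,J,m)$. Theorem 2 holds for every solution that our construction produces.
* Theorem 3 holds at any field strength, but it presupposes a regular interpolating family. It does not compare solutions on branches separated by a turning point in $m$.
* We make no claim about stability, or about whether the cascade is realised dynamically.

Continuing the numerical solutions of [2] to non-integer $m$ would test (27) in the strong-field regime, and would show whether such turning points occur.
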